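\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bj}{\mathbf j}
\newcommand{\hs}{\hat{\mathbf s}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbb C}
\newcommand{\bM}{\mathbb M}
\newcommand{\bT}{\mathbb T}

\begin{document}
\title{Casimir Free Energy at Any Temperature: Wire-Grounded vs Isolated Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
At high temperatures, grounding a system of conductors is known to change its Casimir free energy by $-\frac T2\log\det\bC$, with $\bC$ the capacitance matrix. We remove the high-temperature assumption by including straight grounding wires in the Maxwell problem. We prove that the same expression holds at every $T>0$, with a remainder bounded independently of the shapes, metals and separations of the conductors. The remainder vanishes with the wire radius $a$ at the optimal rate $1/\log(1/a)$. In particular, the double logarithm found at short distances survives all quantum corrections.

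We also derive asymptotic expressions that are uniform down to $T=0$. There the difference vanishes as $[\log(1/a)]^{-1/2}$, $a$ and $a^2\log(1/a)$ for perfect, plasma and Drude wires, respectively, with explicit coefficients.
\end{abstract}
\maketitle

\section{Introduction}

The metallic bodies used in Casimir experiments are connected to charge reservoirs, whereas most calculations describe neutral bodies. The two situations differ because grounding lets the total charges fluctuate~\cite{Golestanian,BE}. Fosco, Lombardo and Mazzitelli~\cite{FLM} showed that, at high temperatures and up to a constant,
\begin{equation}\label{flm}
\Delta F\equiv F^{(g)}-F^{(i)}=-\frac T2\log\det\bC ,
\end{equation}
where $\bC$ is the capacitance matrix. For two spheres, this agrees with the exact solutions~\cite{BE,SI}.

Equation~(\ref{flm}) comes from the zero Matsubara frequency, which dominates when the gap $d$ satisfies $Td\gg1$. Yet its most distinctive consequence, a term $-\frac T2\log\log(1/d)$, concerns small gaps, where quantum corrections were expected to modify the effect of grounding~\cite{BE}. Lower temperatures have been approached in three ways: through an ideal reservoir at $T=0$~\cite{FLM2}, by changing only the zero-frequency term~\cite{Bimonte18}, and by modelling the connection as a circuit~\cite{Drosdoff,SL,Shahmoon,Barash}. We know of no derivation from Maxwell theory, with an error estimate, that decides when these descriptions apply.

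In this paper we give such a derivation, treating the wires as material bodies. We prove that, for thin wires, Eq.~(\ref{flm}) holds at every positive temperature, with an error bound that does not involve the conductors at all. We then determine the temperature below which it fails, and the expression that replaces it, for the three usual models of a metal.

\section{Free energy in the presence of wires}\label{sec:model}

We set $\hbar=c=k_B=1$ and use rationalized units. The conductors $V_0,\dots,V_N$ are bounded, connected Lipschitz domains with disjoint closures, placed in vacuum. The body $V_0$ is the ground, and may be an enclosure. The conductors are nonmagnetic, and their permittivity $\epsilon(\mathbf x,i\xi)\in[1,\infty]$ is arbitrary, except that its infimum $\epsilon_c(\xi)$ over the conductors must diverge as $\xi\to0$. This covers perfect, plasma and Drude metals.

The $N\times N$ capacitance matrix refers to the ground. That is, placing charges $Q_\alpha$ on $V_\alpha$ and $-\sum_\alpha Q_\alpha$ on $V_0$ costs the energy $\frac12Q^T\bC^{-1}Q$. The matrix of Ref.~\cite{FLM} corresponds to a remote enclosure.

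To ground $V_\alpha$, we join it to $V_0$ by a straight circular wire $W_\alpha$ of length $\ell_\alpha$ and radius $a$. The wire has a susceptibility $\chi(\xi)\in(0,\infty]$ which diverges as $\xi\to0$. We assume that it is surrounded by a coaxial empty cylinder $Z_\alpha$ of radius $b\ge4a$, and that these cylinders are disjoint. The two bases of $Z_\alpha$ rest on flat, perfectly conducting contact pads, which belong to $V_0$ and $V_\alpha$. The isolated system is the same one with the wires removed. We take $b$ as the unit of length and define
\begin{equation}
\Lambda=\log\frac ba,\qquad \kappa=\pi a^2\chi,\qquad
\bM_{\alpha\beta}=\frac{(\bC^{-1})_{\alpha\beta}}{\sqrt{\ell_\alpha\ell_\beta}} .
\end{equation}
The letter $K$ denotes constants that depend only on $N$ and the $\ell_\alpha$. Constants denoted by $K_X$ may also depend on the geometry of the conductors. Neither depends on $a$, $\xi$, $T$ or the materials.

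In the temporal gauge, each real Matsubara component of the electric field has, for the isolated system, the Gaussian weight $e^{-\cE/2}$, with
\begin{equation}
\cE[\bE]=\int d^3x\,\big(\epsilon|\bE|^2+\xi^{-2}|\nabla\times\bE|^2\big).
\end{equation}
Let $\mathcal H$ be the Hilbert space with this squared norm; its fields vanish wherever $\epsilon=\infty$. The wires add $\chi\int_W|\bE|^2$ to $\cE$, where $W=\bigcup_\alpha W_\alpha$.

As in Ref.~\cite{FLM}, we shift the integration variable. Let $\mathcal H_0\subset\mathcal H$ consist of the fields that vanish outside $Z=\bigcup_\alpha Z_\alpha$, and let $\mathcal N$ be its orthogonal complement. We write a general field as $\bE+\bU$, with $\bE\in\mathcal N$ and $\bU\in\mathcal H_0$. The integral over $\bU$ produces the determinant for the wires enclosed in perfectly conducting cans, multiplied by $e^{-\tau[\bE]/2}$, where
\begin{equation}\label{tau}
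\tau[\bE]=\min_{\bU\in\mathcal H_0}\Big\{\cE[\bU]+\chi\int_W|\bE+\bU|^2\Big\}.
\end{equation}
For $\chi=\infty$ the last term imposes $\bE+\bU=0$ on $W$.

The determinant for the cans contains the divergent self-energies of the wires and junctions. It is the same for all configurations with the same wires, however the conductors are displaced or reshaped, and we drop it. Denoting by $\bT$ the positive operator on $\mathcal N$ with quadratic form $\tau$, we are left with
\begin{equation}\label{def}
\Delta F=\frac T2\,\cD(0)+T\sum_{n\ge1}\cD(\xi_n),\qquad
\cD(\xi)=\log\det(1+\bT),\qquad \xi_n=2\pi nT .
\end{equation}
At $T=0$ this becomes $\int_0^\infty\cD\,d\xi/2\pi$. As usual, $\cD(0)$ is defined by the limit $\xi\to0$, after removing a term, given below, that depends only on the wires. Should a material model have more than one limit, our bounds hold along any convergent sequence. We shall see that $\bT$ is of trace class, so Eq.~(\ref{def}) needs no regularization.

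\section{Grounded vs isolated conductors at any temperature}\label{sec:main}

In $Z_\alpha$ we use the distance $r$ to the axis and the axial coordinate $s\in(0,\ell)$, increasing towards $V_\alpha$. We omit the index $\alpha$ when only one wire is involved. A field $\bE\in\mathcal N$ satisfies
\begin{equation}\label{regular}
\nabla\times\nabla\times\bE+\xi^2\bE=0\ \text{ in }Z_\alpha,\qquad
\hs\times\bE=0\ \text{ on the bases}.
\end{equation}
Let $f(s)$ be the component $E_s$ on the axis. We expand it as $f=\sum_{m\ge0}f_mc_m$ in the orthonormal cosines $c_m\propto\cos p_ms$, $p_m=\pi m/\ell$, and introduce
\begin{equation}
q_m^2=\xi^2+p_m^2,\qquad
y_m=\Big(\frac1\kappa+\frac{\Lambda q_m^2}{2\pi}\Big)^{-1},\qquad
y=y_0,\qquad \eta=\frac1{y^{-1}+\Lambda}.
\end{equation}
Here $\ell/(\xi y)$ is the series impedance of the wire, and $\frac12\min(y,1/\Lambda)\le\eta\le\min(y,1/\Lambda)$. Finally, $\|\bE\|_*^2$ is the sum of the squared Sobolev $H^3$ norms of $\bE$ and $\mathbf B=\xi^{-1}\nabla\times\bE$ over the regions $r<1/2$. It controls both fields and their first derivatives pointwise.

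The calculation rests on three estimates, proved in the Appendix. In them, $\{\bE_i\}$ is an orthonormal basis of $\mathcal N$.

\emph{(i) Interior estimate.} For all $\xi>0$,
\begin{equation}\label{int}
\sum_i\|\bE_i\|_*^2\le Ke^{-\xi/2}.
\end{equation}

\emph{(ii) Response of one wire.} For every solution of Eq.~(\ref{regular}),
\begin{equation}\label{wire}
\frac{t}{1+1/(4\Lambda)}\le\tau[\bE]\le\big(\sqrt{t_+}+Ka\|\bE\|_*\big)^2,
\end{equation}
where
\begin{equation}
t=\sum_my_mf_m^2,\qquad t_+=\sum_m\Big(1+\frac{q_m^2}{4\Lambda}\Big)y_mf_m^2 .
\end{equation}
Moreover, let $\bE^0=f_0\ell^{-1/2}I_0(\xi r)\hs$, with $I_0$ the modified Bessel function, and $\bE'=\bE-\bE^0$. Then $\|\bE'\|_*\le K\|\bE\|_*$ and
\begin{equation}\label{split}
\tau[\bE]=\tilde y f_0^2+\tau[\bE'],
\end{equation}
where the number $\tilde y$ depends only on $a$, $\xi$ and $\chi$.

\emph{(iii) Static limit.} The matrix $\widetilde\bM_{\alpha\beta}=\sum_if_{\alpha0}[\bE_i]f_{\beta0}[\bE_i]$ satisfies, for $\xi\le1$,
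\begin{equation}\label{static}
-K_X\xi^2\le\widetilde\bM-\bM\le K_X(\xi^2+\epsilon_c^{-1}).
\end{equation}
Furthermore, as $\xi\to0$ and uniformly in $r\le1/2$,
\begin{equation}\label{kernel}
\sum_i\bE_i(\mathbf x)\otimes\bE_i(\mathbf x')\to\nabla\otimes\nabla'h^{(i)}(\mathbf x,\mathbf x').
\end{equation}
Here $h^{(i)}$ is the electrostatic Green's function of the isolated neutral conductors minus the Dirichlet Green's function of $Z$.

We first deduce that
\begin{equation}\label{crude}
\tau[\bE]\le K(1+\xi^2)\,y\,\|\bE\|_*^2,\qquad
\tau[\bE']\le K(1+\xi^2)\,\eta\,\|\bE\|_*^2 .
\end{equation}
For $\chi\ge1$ this follows from Eq.~(\ref{wire}). Indeed, $y_m\le y$ for all $m$, $y_m\le K\eta$ for $m\ge1$, $\sum_m(1+p_m^2)f_m^2\le K\|\bE\|_*^2$, and $a^2\le K(1+\xi^2)\eta$. For $\chi\le1$, the choice $\bU=0$ gives $\tau\le K\kappa\|\bE\|_*^2$, and $\kappa\le K(1+\xi^2)\eta$.

Equation~(\ref{split}) decomposes $\bT$ into two positive operators, $\bT=\bT_0+\bT'$. The nonzero eigenvalues of $\bT_0$ are those of $\tilde y\widetilde\bM$. With $\mathbb B=(1+\bT_0)^{-1}\le1$, we therefore have
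\begin{equation}\label{factor}
\cD=\log\det(1+\tilde y\widetilde\bM)+\rho,\qquad
\rho=\log\det(1+\mathbb B^{1/2}\bT'\mathbb B^{1/2}).
\end{equation}
By Eqs.~(\ref{int}) and (\ref{crude}),
\begin{equation}\label{traces}
0\le\cD\le\Tr\bT\le Ky,\qquad 0\le\rho\le\Tr\bT'\le K\eta .
\end{equation}

As $\xi\to0$, we have $\widetilde\bM\to\bM$, and $\tilde y\ge y/2\to\infty$ by Eq.~(\ref{wire}). The term to be removed from the zero mode is thus $\sum_\alpha\log(\tilde y/\ell_\alpha)$, which leaves
\begin{equation}\label{zero}
\cD(0)=-\log\det\bC+\rho(0),\qquad 0\le\rho(0)\le K/\Lambda .
\end{equation}
For the other frequencies we use $y\le2\pi/(\Lambda\xi^2)$ and $T\sum_{n\ge1}\xi_n^{-2}=1/(24T)$. Restoring $b$, we arrive at the central result of the paper:
\begin{equation}\label{main}
\boxed{\;\Delta F=-\frac T2\log\det\bC+\cR,\qquad
0\le\cR\le\frac{K}{\log(b/a)}\Big(T+\frac1{Tb^2}\Big).\;}
\end{equation}
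It holds for every $T>0$. The constant $K$ depends only on $N$ and the ratios $\ell_\alpha/b$, and not on the shapes, materials or separations of the conductors.

The estimate extends to forces. Deform the system by the flow, during a time $\lambda$, of a smooth compactly supported vector field $\mathbf v$ that moves each $Z_\alpha$ rigidly and carries the permittivity along. Pulling $\bE$ back as a one-form preserves $\mathcal H_0$ and changes $\cE$ by a factor between $e^{-L|\lambda|}$ and $e^{L|\lambda|}$, with $L=5\sup|\nabla\mathbf v|$. The same then holds for the norm of $\mathcal N\simeq\mathcal H/\mathcal H_0$, while the two terms in Eq.~(\ref{split}) are unchanged. By the min-max principle, the eigenvalues of $\bT$ and $\mathbb B^{1/2}\bT'\mathbb B^{1/2}$ change at most by the same factors. Since $\log(1+cx)\le c\log(1+x)$ for $c\ge1$, so do $\cD$, $\rho$ and $\cR$. Hence, wherever the derivative exists,
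\begin{equation}\label{force}
|d\cR/d\lambda|\le L\,\cR ,
\end{equation}
and the force converges to the one given by Eq.~(\ref{flm}) as $a\to0$.

To reach $T=0$ we need the form of the nonzero-frequency terms. We now show that, for all $\xi>0$,
\begin{equation}\label{circuit}
\boxed{\;\big|\cD(\xi)-\log\det(1+y\bM)\big|\le K_X\Big[\eta+\frac{y}{(1+y)\,\epsilon_c}\Big].\;}
\end{equation}
If $\xi\ge1$ or $\chi\le1$, then $y\le K/\Lambda$, and both terms on the left are at most $K_Xy\le K_X\eta$. Suppose then that $\xi\le1\le\chi$. We have $\|\bE^0\|_*\le K|f_0|$ and $a^2/y\le K(\chi^{-1}+\Lambda^{-2})$, so Eq.~(\ref{wire}) applied to $\bE^0$ gives
\begin{equation}\label{ytilde}
|\log(\tilde y/y)|\le K(\Lambda^{-1}+\chi^{-1/2}).
\end{equation}
For positive matrices, $\log\det(1+A+B)\le\log\det(1+A)+\Tr[(1+A)^{-1}B]$. Using this in both directions with Eq.~(\ref{static}), we may replace $\widetilde\bM$ by $\bM$ in Eq.~(\ref{factor}) at the cost of
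\[
K_X\Big[y\xi^2+\frac y{(1+y)\epsilon_c}\Big],\qquad\text{where}\quad y\xi^2\le\min(y,2\pi/\Lambda)\le K\eta .
\]
Replacing $\tilde y$ by $y$ then costs $K_X\min(y,1)(\Lambda^{-1}+\chi^{-1/2})$. This is also at most $K_X\eta$, because $\min(y,1)\chi^{-1/2}\le\min(y,\sqrt{y/\chi})\le\min(y,\sqrt\pi\,a)$. Together with $\rho\le K\eta$, this proves Eq.~(\ref{circuit}).

\section{Examples and low-temperature limits}\label{sec:ex}

The first example concerns small gaps and wires of fixed radius. In the others, the conductors are fixed and $a\to0$.

\subsection{Two close conductors}

Let $N=2$, and let $V_1$ and $V_2$ approach each other at a single point, where both are smooth and their relative curvature is positive definite. In terms of the mutual capacitances,
\[
\det\bC=c_{12}(c_{10}+c_{20})+c_{10}c_{20}.
\]
The sum $c_{10}+c_{20}$ is the capacitance of the pair held at a common potential, and stays between positive constants. The coefficient $c_{12}$ grows in proportion to $\log(1/d)$~\cite{BOB}. Since the bound in Eq.~(\ref{main}) does not depend on $d$,
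\begin{equation}\label{loglog}
\Delta F=-\frac T2\log\log\frac1d+O(1),\qquad d\to0,
\end{equation}
for every $T>0$ and every $a\le b/4$. The double logarithm of Refs.~\cite{BE,FLM} thus persists, with the same coefficient, when $Td\to0$.

\subsection{Lossless wires}

Let $\chi=\omega_p^2/\xi^2$, where $\omega_p=\infty$ describes a perfect wire. Then
\begin{equation}
y=\frac1{\cL\xi^2},\qquad \cL=\frac\Lambda{2\pi}+\frac1{\pi a^2\omega_p^2},
\end{equation}
and $\cL$ is the inductance per unit length. We assume $\epsilon_c^{-1}=O(\xi)$, which is true for perfect, plasma and Drude conductors. Set $\mathbb L=\cL\,{\rm diag}(\ell_\alpha)$, and let $\omega_j^2$ be the eigenvalues of $(\mathbb L\bC)^{-1}$.

To sum Eq.~(\ref{circuit}) over $n\ge1$, we bound its right-hand side by decreasing functions, for which the sum is at most $\int_0^\infty d\xi/2\pi$. The term $\eta=(\cL\xi^2+\Lambda)^{-1}$ contributes $O[(\cL\Lambda)^{-1/2}]$. The other term is bounded by a constant times
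\[
\frac{\min(1,\xi)}{1+\cL\xi^2}\le\frac4{\cL\,(\xi+\cL^{-1/2})(1+\xi)},
\]
and contributes $O[\cL^{-1}\log(2+\cL)]$. Using $\cL\ge\Lambda/2\pi$, Eq.~(\ref{zero}) and the product formula for $\sinh$, we obtain
\begin{equation}\label{LC}
\Delta F=T\sum_{j=1}^N\log\Big(2\sinh\frac{\omega_j}{2T}\Big)+\frac T2\log\det(T^2\mathbb L)
+O\Big[(T+\cL^{-1/2})\frac{\log\Lambda}{\sqrt\Lambda}\Big],
\end{equation}
uniformly in $T\ge0$ and $\omega_p$. The second term depends only on the wires. The first is the free energy of $N$ quantum $LC$ oscillators. It reproduces Eq.~(\ref{flm}) for $T\gg\omega_j$, and gives $\frac12\Tr(\mathbb L\bC)^{-1/2}$ at $T=0$.

For two conductors in a symmetric arrangement, $\omega_\pm=\omega_0\sqrt{1\pm u}$, where $u=(\bC^{-1})_{12}/(\bC^{-1})_{11}$. The term of order $u^2$ in Eq.~(\ref{LC}) is
\begin{equation}
-\frac{u^2}8\Big[\omega_0\coth\frac{\omega_0}{2T}+\frac{\omega_0^2}{2T\sinh^2(\omega_0/2T)}\Big].
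\end{equation}
For distant spheres with remote walls, $u$ is the ratio of radius to distance. This term then interpolates between the monopole interaction $-Tu^2/2$ of Ref.~\cite{FLM} and $-\omega_0u^2/8$.

\subsection{Drude wires}

Let $\chi=\sigma/[\xi(1+\xi/\gamma)]$, with $\sigma$ and $\gamma$ fixed. We shall show that, uniformly in $T\ge0$,
\begin{equation}\label{drude}
\Delta F=-\frac T2\log\det\bC+\sigma a^2\Lambda\,w+o(T+a^2\Lambda),\qquad
w=\sum_\alpha\int_0^{\ell_\alpha}ds\;\partial_s\partial_{s'}h^{(i)}\big|_{s'=s},
\end{equation}
where both arguments of $h^{(i)}$ lie on the axis of the wire.

The zero mode is given by Eq.~(\ref{zero}). For the other modes, Eq.~(\ref{circuit}) implies $\cD\le K_X\log(1+\kappa)$, so their total contribution is $O(a^2\Lambda)$. This proves Eq.~(\ref{drude}) when $T\ge a^2\Lambda^2$.

When $T\le a^2\Lambda^2$, the same bound shows that the frequencies outside the window $a^2\Lambda^3\le\xi\le1/\Lambda$ contribute $O(a^2\log\Lambda)$. Inside the window, $\kappa\Lambda\to0$, $\chi\to\infty$ and $\xi\to0$ uniformly. Since $0\le\kappa-y_m\le\kappa^2\Lambda q_m^2/2\pi$ and $a^2=\kappa/(\pi\chi)$, Eq.~(\ref{wire}) gives
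\[
\tau[\bE]=\kappa\Big[\int_0^\ell f^2ds+o(1)\|\bE\|_*^2\Big].
\]
Equations~(\ref{int}) and (\ref{kernel}) then yield
\[
\cD=\Tr\bT+O(\kappa^2)=\frac{\pi\sigma a^2}\xi\,[w+o(1)].
\]
Over the window, $T\sum_n\xi_n^{-1}=\Lambda/\pi+O(\log\Lambda)$, and Eq.~(\ref{drude}) follows.

If $w$ is expanded in the cosines $c_m$, the terms with $m=0$ add up to $\Tr\bM$, which is what a lumped resistor would give. The terms with $m\ge1$ are of the same order. A lumped model therefore misses part of the leading zero-temperature coefficient for Drude wires, although it is asymptotically exact for lossless ones. Table~\ref{tab} collects the results.

\begin{table}[h]
\begin{tabular}{|l|l|l|}
\hline
Wire & $T_*$ & $\Delta F$ at $T=0$\\ \hline
Perfect & $\Lambda^{-1/2}$ & $\sqrt{\pi/(2\Lambda)}\;\Tr\bM^{1/2}$\\ \hline
Plasma & $\omega_pa$ & $\frac12\sqrt\pi\,\omega_pa\,\Tr\bM^{1/2}$\\ \hline
Drude & $\sigma a^2\Lambda$ & $\sigma a^2\Lambda\,w$\\ \hline
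\end{tabular}
\caption{Leading behavior as $a\to0$, in units $b=1$. The remainder $\cR$ in Eq.~(\ref{main}) is $o(T)$ if and only if $T/T_*\to\infty$.}\label{tab}
\end{table}

\subsection{First correction in the wire radius}

Finally, we show that the rate $1/\Lambda$ in Eq.~(\ref{main}) is optimal. Let $V_0$ be an enclosure. Define $h^{(g)}$ like $h^{(i)}$, but with all conductors held at zero potential.

As $\xi\to0$, we have $y_m\to2\pi/(\Lambda p_m^2)$ for $m\ge1$, and Eq.~(\ref{wire}) gives
\[
\tau[\bE']=\frac{2\pi}\Lambda\sum_{m\ge1}\frac{f_m^2}{p_m^2}+O(\Lambda^{-2})\|\bE\|_*^2 .
\]
By Eqs.~(\ref{factor}) and (\ref{traces}), $\rho=\Tr\mathbb B\bT'+O(\Lambda^{-2})$.

Since $\tilde y\to\infty$, the operator $\mathbb B$ becomes the projection onto the fields with all $f_{\alpha0}=0$. In the static limit this condition sets the voltages between the conductors to zero, so it replaces $h^{(i)}$ by $h^{(g)}$ in Eq.~(\ref{kernel}). For a potential $\phi$ vanishing at both ends and $f=\phi'$, we have $\sum_{m\ge1}f_m^2/p_m^2=\int\phi^2ds$. Therefore
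\begin{equation}\label{sharp}
\rho(0)=\frac{2\pi}\Lambda\sum_\alpha\int_0^{\ell_\alpha}h^{(g)}(s,s)\,ds+O(\Lambda^{-2}).
\end{equation}
By the maximum principle, the coefficient is positive and changes with the shape of the cavity. For plasma or Drude wires at fixed $T>0$, the nonzero modes are $O(a^2)$, so $T\rho(0)/2$ is the entire leading correction to Eq.~(\ref{flm}).

\section{Discussion}

We have shown that the determinant formula of Ref.~\cite{FLM} does not require the Casimir interaction to be classical. What must be classical is the motion of charge through the wires, whose frequency scale $T_*$ tends to zero with their radius. At a fixed positive temperature, the formula is exact in the thin-wire limit for all shapes, metals and gaps, and it also gives the force. This justifies, for such wires, the prescription used in Ref.~\cite{Bimonte18}. It also shows that quantum corrections, anticipated in Ref.~\cite{BE}, leave the double logarithm in $\Delta F$ intact.

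The zero-temperature difference obtained in Ref.~\cite{FLM2} contains no parameter of the connection. Table~\ref{tab} shows that this idealization is not the limit of thin wires, for which the difference tends to zero at a rate fixed by their material.

Fluctuation forces in circuits were studied in Refs.~\cite{Drosdoff,SL,Shahmoon,Barash}, and the free energy of an $LC$ circuit is of course known. The new points here are its derivation from the full electromagnetic problem, with the error bounds (\ref{main}) and (\ref{circuit}), and the terms beyond the lumped model in Eqs.~(\ref{drude}) and (\ref{sharp}). The splitting in Sec.~\ref{sec:model} is the standard Markov decomposition of a Gaussian field. The coefficients $y_m$ are those of the classical telegrapher's equation, and the logarithmic trial functions used below are a standard device for thin obstacles~\cite{RT}. Thin-wire limits of the Maxwell equations themselves are studied, for example, in Ref.~\cite{SW}.

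Our treatment has some limitations. The wires are straight, have fixed lengths and end on ideal contacts. The permittivity is local, and the discreteness of charge is ignored. Although Eq.~(\ref{main}) is uniform in the gap, we have not shown this for the force estimate or for the low-temperature formulas.

\appendix
\section{}

In this Appendix we prove the estimates (i)--(iii) of Sec.~\ref{sec:main}.

\subsection{Interior estimate}

Extend a solution of Eq.~(\ref{regular}) across the bases, with $E_s$ even and the transverse part $\bE_\perp$ odd. Because $\bE_\perp=0$ on the bases, this gives a $2\ell$-periodic solution in an infinite cylinder. Each Cartesian component $u$ of $\bE$ or $\mathbf B$ satisfies $(\nabla^2-\xi^2)u=0$ there. Hence $u(\mathbf x)$ equals $\xi\varrho/\sinh(\xi\varrho)$ times its mean over a sphere of radius $\varrho$ centered at $\mathbf x$.

Averaging this identity over $1/3<\varrho<1/2$ with a smooth weight expresses $u$, for $r\le1/2$, as a convolution with a smooth kernel. Each derivative of that kernel is $O(e^{-\xi/4})$. Thus every derivative $\partial^\nu u(\mathbf x)$ is a linear functional on $\mathcal N$ of norm at most $K_\nu e^{-\xi/4}$, and
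\begin{equation}\label{bessel}
\sum_i|\partial^\nu u_i(\mathbf x)|^2\le K_\nu^2e^{-\xi/2}.
\end{equation}
Integrating over $\mathbf x$ gives Eq.~(\ref{int}).

\subsection{Response of one wire}

The angular average of the $m$th cosine coefficient of $E_s$ is a regular solution of the modified Bessel equation. It is therefore $f_mI_0(q_mr)$.

Consider the average of a periodically extended field over rotations about the axis and translations along it. This operation is an orthogonal projection for both $\cE$ and $\int_W|\cdot|^2$. It preserves $\mathcal H_0$, is bounded in $\|\cdot\|_*$, and maps $\bE$ to $\bE^0$. The minimization in Eq.~(\ref{tau}) therefore separates. Its averaged part is a two-dimensional problem that does not involve $\ell$. This proves Eq.~(\ref{split}).

\emph{Lower bound.} For any $Q\in H^1(0,\ell)$, let $\mathbf P=Q(s)\hs/(\pi a^2)$ in $W$, and $\mathbf P=0$ elsewhere. On $W$,
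\[
\chi|\bE+\bU|^2\ge2\mathbf P\cdot(\bE+\bU)-|\mathbf P|^2/\chi .
\]
Define $\mu(r)=r/(2\pi a^2)$ for $r<a$, and $\mu(r)=1/(2\pi r)$ for $r>a$. Then
\[
\mathbf P=\nabla\times(Q\mu\,\hat{\boldsymbol\theta})+Q'\mu\,\hat{\mathbf r},\qquad
\int_0^1\mu^2\,2\pi r\,dr=\frac{\Lambda+1/4}{2\pi}.
\]
The tangential part of $\bU$ vanishes on $\partial Z$. Integrating by parts and completing squares, we get
\[
\cE[\bU]+2\int\mathbf P\cdot\bU\ge-\frac{\Lambda+1/4}{2\pi}\int_0^\ell(Q'^2+\xi^2Q^2)\,ds .
\]
Consequently,
\[
\tau[\bE]\ge\int_0^\ell\Big[2Q\bar f-\frac{Q^2}\kappa-\frac{\Lambda+1/4}{2\pi}(Q'^2+\xi^2Q^2)\Big]ds,
\]
where $\bar f$ is the mean of $E_s$ over the section of the wire. Since $I_0\ge1$, its coefficients satisfy $|\bar f_m|\ge|f_m|$. Maximizing over $Q$ gives the lower bound in Eq.~(\ref{wire}).

\emph{Upper bound.} We use a trial field $\bU_1+\bU_2$. Let $Q=\sum_my_mf_mc_m$, so that
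\[
\frac Q\kappa+\frac\Lambda{2\pi}(\xi^2Q-Q'')=f,\qquad Q'(0)=Q'(\ell)=0 .
\]
With $\zeta(r)=\min\{1,\log(1/r)/\Lambda\}$, define
\[
\bU_1=\frac\Lambda{2\pi}\big[\nabla(\zeta Q')-\xi^2\zeta Q\,\hs\big]\in\mathcal H_0 .
\]
In the wire, $f\hs+\bU_1=Q\hs/\kappa$. Over the unit disk, $\int|\nabla\zeta|^2=2\pi/\Lambda$ and $\int\zeta^2\le\pi/(2\Lambda^2)$. Hence
\begin{align}
\cE[\bU_1]+\chi\int_W|f\hs+\bU_1|^2
&\le\int_0^\ell\Big[\frac{Q^2}\kappa+\frac\Lambda{2\pi}(Q'^2+\xi^2Q^2)\Big]ds
+\frac\pi{2\Lambda^2}\int_0^\ell\Big(f-\frac Q\kappa\Big)^2ds\nonumber\\
&=t+\frac\pi{2\Lambda^2}\sum_m\Big(\frac{\Lambda q_m^2y_m}{2\pi}\Big)^2f_m^2\le t_+ ,\label{U1}
\end{align}
where we used $\Lambda q_m^2y_m/2\pi\le1$.

The field $\bU_2$ removes the difference between $\bE$ and $f\hs$ in the wire. Set
\[
\psi=\int_0^1\mathbf x_\perp\cdot\bE_\perp(s,\lambda\mathbf x_\perp)\,d\lambda,\qquad
\mathbf e=\bE-f\hs-\nabla\psi .
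\]
Differentiating under the integral, with transverse indices $k,l$ and derivatives evaluated at $(s,\lambda\mathbf x_\perp)$, we find
\[
e_s=\int_0^1x_k(\partial_kE_s-\partial_sE_k)\,d\lambda,\qquad
e_l=\int_0^1\lambda x_k(\partial_kE_l-\partial_lE_k)\,d\lambda .
\]
Thus, for $r\le1/2$,
\[
|\psi|\le Kr\|\bE\|_*,\qquad |\nabla\psi|+|\mathbf e|\le K\|\bE\|_*,\qquad
|\mathbf e|\le Kr\xi\|\bE\|_* .
\]
In addition, $\nabla\times\mathbf e=\xi\mathbf B$, and both $\psi$ and $\mathbf e_\perp$ vanish on the bases.

Let $\vartheta(r)$ equal $1$ for $r\le a$ and decrease linearly to $0$ at $r=2a$. Then $\bU_2=-\nabla(\vartheta\psi)-\vartheta\mathbf e$ belongs to $\mathcal H_0$, and $\bE+\bU_2=f\hs$ in $W$. Both $|\bU_2|$ and $\xi^{-1}|\nabla\times\bU_2|$ are at most $K\|\bE\|_*$, and their support has volume at most $4\pi a^2\ell$. Therefore $\cE[\bU_2]\le Ka^2\|\bE\|_*^2$. The triangle inequality and Eq.~(\ref{U1}) now give the upper bound in Eq.~(\ref{wire}).

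\subsection{Static limit}

Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R^3)$, and $V$ is the union of the conductors. For $\bj\in L^2(Z)$, define
\[
G[\bj]=\sup_{\bE\in\mathcal H}\{2\langle\bj,\bE\rangle-\cE[\bE]\}.
\]
Let $G^{\rm st}[\bj]$ be the same supremum restricted to gradients of potentials that are constant on each conductor. We claim that
\begin{equation}\label{G}
0\le G[\bj]-G^{\rm st}[\bj]\le K_X(\xi^2+\epsilon_c^{-1})\|\bj\|^2 .
\end{equation}
The first inequality holds by definition. For the second, let $\phi$ be the maximizing potential. Then $G^{\rm st}=\|\nabla\phi\|^2$, $\|\bj-\nabla\phi\|\le\|\bj\|$, and $\bj-\nabla\phi$ is orthogonal to all the admissible gradients.

Decompose $\bE\in\mathcal H$ as $\bE_T+\nabla u$, with $\nabla\cdot\bE_T=0$. The Sobolev inequality gives $\|\bE_T\|_{L^6}\le K\|\nabla\times\bE\|$, and
\[
\langle\bj-\nabla\phi,\bE\rangle=\langle\bj,\bE_T\rangle+\langle\bj-\nabla\phi,\nabla u\rangle .
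\]
In the last term, $u$ may be replaced by any $u'$ such that $u-u'$ is constant on each conductor. By the Poincar\'e inequality and the extension theorem for Lipschitz domains, we can choose $\|\nabla u'\|\le K_X\|\nabla u\|_{L^2(V)}$. It follows that
\[
|\langle\bj-\nabla\phi,\bE\rangle|\le K_X\|\bj\|\big(\|\bE\|_{L^2(V)}+\|\nabla\times\bE\|\big).
\]
Since $\nabla\phi=0$ in $V$, the Cauchy--Schwarz inequality yields
\[
\langle\bj,\bE\rangle^2\le\big[\|\nabla\phi\|^2+K_X(\xi^2+\epsilon_c^{-1})\|\bj\|^2\big]\,\cE[\bE],
\]
which proves Eq.~(\ref{G}).

Let $G_0$ and $G_0^{\rm st}$ be the corresponding suprema within $\mathcal H_0$. Applying Eq.~(\ref{G}) to a perfectly conducting can around each $Z_\alpha$ gives $0\le G_0-G_0^{\rm st}\le K\xi^2\|\bj\|^2$. Because $\mathcal H=\mathcal H_0\oplus\mathcal N$, we have $\sum_i\langle\bj,\bE_i\rangle^2=G-G_0$. Hence
\begin{equation}\label{H}
-K\xi^2\|\bj\|^2\le\sum_i\langle\bj,\bE_i\rangle^2-(G^{\rm st}-G_0^{\rm st})[\bj]
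\le K_X(\xi^2+\epsilon_c^{-1})\|\bj\|^2 .
\end{equation}
The kernel of $G^{\rm st}-G_0^{\rm st}$ is $\nabla\otimes\nabla'h^{(i)}$, so Eq.~(\ref{kernel}) holds weakly. By Eq.~(\ref{bessel}) and the Arzel\`a--Ascoli theorem, it holds uniformly.

Finally, take $\bj=x_\alpha\hs/(\pi\sqrt{\ell_\alpha})$ throughout each $Z_\alpha$, with arbitrary real $x_\alpha$. If the potential takes the values $\phi_\alpha$ on the conductors, then
\[
\langle\bj,\nabla\phi\rangle=\sum_\alpha x_\alpha(\phi_\alpha-\phi_0)/\sqrt{\ell_\alpha}.
\]
Thus $G^{\rm st}=x^T\bM x$ and $G_0^{\rm st}=0$. On the other hand, for $\bE\in\mathcal N$,
\[
\langle\bj,\bE\rangle=\frac{2I_1(\xi)}\xi\sum_\alpha x_\alpha f_{\alpha0}.
\]
The prefactor lies between $1$ and $1+K\xi^2$ for $\xi\le1$. Inserting these expressions into Eq.~(\ref{H}) gives Eq.~(\ref{static}).

\end{document}
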